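\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Ergodicity of unitary frame flows: a short proof]{A short proof of the ergodicity of unitary frame flows on pinched K\"ahler manifolds}
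\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g,J)$ be a closed connected negatively curved K\"ahler manifold of complex dimension $m\geq 2$. We give a short proof that its unitary frame flow is ergodic and mixing whenever the holomorphic sectional curvature is $\lambda$-pinched for some $\lambda>\tfrac{15}{17}=0.8823\ldots$. This contains the theorem of Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS24b}, in which the pinching constants exceed $\tfrac{11}{12}$ and the dimensions $m=4,28$ are left out. The proof rests on one Jacobi field estimate and on the degree of a map defined on a hemisphere. The same construction recovers the result of Brin and Gromov \cite{BG80} for $m$ odd or $m=2$, where no pinching is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodicity and mixing under holomorphic pinching}

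Throughout, $(M,g,J)$ is a smooth closed connected K\"ahler manifold of negative sectional curvature and of complex dimension $m\geq2$, and we put $N:=m-1$. We write $p:SM\to M$ for the unit tangent bundle, $(\varphi_t)$ for the geodesic flow, and $\gamma_v$ for the geodesic with initial velocity $v$. Let $F_\C M$ be the manifold of all unitary bases $f=(v,e_2,\dots,e_m)$ of tangent spaces of $M$. The group $\U(N)$ acts on the right on the last $N$ vectors, and $f\mapsto v$ makes $F_\C M$ a principal $\U(N)$-bundle over $SM$.

The \emph{unitary frame flow} $(\Phi_t)$ moves $f$ by parallel transport along $\gamma_v$. It commutes with $\U(N)$ and preserves the probability measure $\omega$ built from the Liouville measure $\mu$ and the Haar measure. It is \emph{ergodic} if its invariant $L^2$ functions are constant, and \emph{mixing} if
\[
\int \psi_1\cdot(\psi_2\circ\Phi_t)\,\dd\omega\xrightarrow[t\to+\infty]{}\int\psi_1\,\dd\omega\int\psi_2\,\dd\omega,\qquad\forall\psi_1,\psi_2\in L^2(\omega).
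\]
Mixing implies ergodicity.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $g=\langle\cdot,\cdot\rangle$, and set $R(X,Y,Z,W):=\langle R(X,Y)Z,W\rangle$ and $H(X):=R(X,JX,JX,X)$. Given $\lambda\in(0,1]$, we call $M$ \emph{holomorphically $\lambda$-pinched} if, after multiplying $g$ by a constant,
\begin{equation}\label{eq:pinching}
-1\leq H(X)\leq-\lambda\qquad\text{for all unit vectors }X.
\end{equation}

Brin and Gromov \cite{BG80} established ergodicity for $m$ odd and for $m=2$. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite[Theorem 1.1]{CLMS24b} added mixing in these dimensions. They also proved both properties for even $m\geq6$, $m\neq28$, under strict holomorphic $\lambda(m)$-pinching, where
\[
\lambda(m)=\frac{308m+131}{336m+105}>\frac{11}{12}.
\]
Since $\tfrac{11}{12}>\tfrac{15}{17}$, their theorem is contained in the following one.

\begin{theorem}\label{thm:main}
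Let $(M,g,J)$ be a closed connected K\"ahler manifold of negative sectional curvature and complex dimension $m\geq2$. Assume that one of the following holds:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $m$ is odd or $m=2$;
\item $m\geq 4$ is even and $M$ is holomorphically $\lambda$-pinched for some $\lambda>\tfrac{15}{17}$.
\end{enumerate}
Then $(\Phi_t)$ is ergodic and mixing with respect to $\omega$.
\end{theorem}

Two classical inequalities lower $\tfrac{15}{17}$ to $\tfrac56$, see Remark~\ref{rem:56}. It is expected in \cite{CLMS24b} that no pinching is needed at all; our argument does not settle this.

The proof in \cite{CLMS24b} classifies the reductions of the unitary frame bundle of $S^{2m-1}$, extracts an invariant projector of finite Fourier degree, and excludes it by applying the twisted Pestov identity twice. None of these steps is needed here. Besides textbook material, case (ii) uses two general theorems: Liv\v{s}ic regularity (Theorem~\ref{thm:livsic}) and the list of groups acting transitively on spheres (Theorem~\ref{thm:spheres}).

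In method, the closest earlier work is that of Brin and Karcher \cite{BK84} on real frame flows, continued by Burns and Pollicott \cite{BP03}. The plan of comparing dynamical holonomies with those of a model space, in order to obtain a transitive action on a sphere, goes back to them. The holonomies themselves come from the work of Brin and Pesin \cite{BP74,Bri75}. The transport in \S\ref{sec:transport} is the restriction to a tangent sphere of the associated dynamical connection, for which see \cite{CL24,Bea25}. Restricting to a tangent sphere, the topological approach to odd $m$, and the use of $c_1(M)$ are ideas of \cite{BG80}. From \cite{CLMS24b} we borrow the splitting \eqref{eq:split} of the curvature and the treatment of eigenfunctions by Fourier analysis on $\U(N)$. What we add is the comparison and degree argument of \S\ref{sec:pinching}.

For real frame flows, the Pestov method was introduced in \cite{CLMS24a}, and a recent preprint of Zhang and Zhang \cite{ZZ26} extends it to all strictly $\tfrac14$-pinched manifolds. That class contains no K\"ahler manifold with $m\geq2$.

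\subsection{Proof ideas}

There are three steps.

\begin{enumerate}[label=(\roman*),itemsep=4pt]
\item \textbf{Hyperbolic dynamics.} If the flow is not mixing, it has a non-constant smooth equivariant eigenfunction $u$. The differential of $u$ vanishes on stable and unstable vectors. Taking differences of such vectors, we obtain an explicit way of transporting frames along curves in a sphere $S_xM$ that leaves $u$ unchanged.

\item \textbf{Riemannian geometry.} Up to a scalar phase, this transport deviates from the standard one on the round sphere at a rate at most $\eps=8(1-\lambda)/(9\lambda-7)$. If $\lambda>\tfrac{15}{17}$, then $\eps<1$. A meridian has length $\pi$, so the two transports along it never send a vector to antipodal positions.

\item \textbf{Algebraic topology.} On a suitable hemisphere of meridians, the round transport of a fixed vector has degree $\pm1$. By (ii), so does the dynamical one. Hence the stabilizer of a value of $u$, together with the scalars, is transitive on $S^{2N-1}$. For odd $N$ the stabilizer must then contain $\SU(N)$, and $c_1(M)\neq0$ forces $u$ to be constant.
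\end{enumerate}

\subsection{Structure of the article}

Section~\ref{sec:prelim} contains the two estimates we need and the results quoted from the literature. The transport of frames is constructed in \S\ref{sec:transport}, where odd $m$ is also dealt with. Section~\ref{sec:pinching} treats the pinched case, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We view $T_xM$ as a complex vector space, with $J$ as multiplication by $i$. Its Hermitian product $h$ is linear in the first argument and has real part $g$. The symbol $\perp$ refers to $g$. For $v\in SM$, we set $\NN_v:=\{v,Jv\}^\perp$ and denote by $\Pi_v$ the orthogonal projection onto $\NN_v$. Tensors along $\gamma_v$ are always identified with tensors at $p(v)$ by parallel transport, which preserves $J$, $\dot\gamma_v$ and $\NN_{\dot\gamma_v}$.

\subsection{Jacobi fields}

The geodesic flow is Anosov and mixing \cite{Ano67}. The Anosov property says that each solution of the Jacobi equation $\ddot Y=R(\dot\gamma_v,Y)\dot\gamma_v$ normal to $\gamma_v$ is uniquely the sum of a stable and an unstable normal solution. These decay exponentially together with their derivatives, as $t\to+\infty$ and $t\to-\infty$ respectively. The splitting is continuous and the decay is uniform in $v$.

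Given $w\perp v$, write the Jacobi field with initial data $(0,w)$ as $Y^--Y^+$, with $Y^+$ stable and $Y^-$ unstable. Thus
\begin{equation}\label{eq:jump}
Y^-(0)=Y^+(0),\qquad\dot Y^-(0)-\dot Y^+(0)=w.
\end{equation}
Let $Y_w$ be equal to $Y^-$ for $t\leq0$ and to $Y^+$ for $t\geq0$.

\begin{lemma}\label{lem:jacobi}
If the sectional curvature is at most $-\delta<0$, then $\int_\R|Y_w|\,\dd t\leq|w|/\delta$.
\end{lemma}

\begin{proof}
We may assume $w\neq0$. The function $|Y^+|^2$ is convex and tends to $0$ at $+\infty$, so if it has a zero then $Y^+\equiv0$. The same is true of $Y^-$. By \eqref{eq:jump}, $y:=|Y_w|$ is therefore positive. For $t\neq0$, the Cauchy--Schwarz inequality gives $\ddot y\geq\langle\ddot Y_w,Y_w\rangle/y\geq\delta y$. Since $\dot y\to0$ at $\pm\infty$, integration over the two half-lines yields
\[
\delta\int_\R y\,\dd t\leq\dot y(0^-)-\dot y(0^+)=\frac{\langle w,Y_w(0)\rangle}{y(0)}\leq|w|.\qedhere
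\]
\end{proof}

\subsection{Curvature and pinching}

The K\"ahler curvature tensor with constant holomorphic sectional curvature $-1$ is given by
\begin{equation}\label{eq:G}
\begin{split}
4G(X,Y)Z={}&\langle X,Z\rangle Y-\langle Y,Z\rangle X\\
&+\langle JX,Z\rangle JY-\langle JY,Z\rangle JX+2\langle JX,Y\rangle JZ.
\end{split}
\end{equation}
For orthonormal $X,Y$, one has $G(X,Y,Y,X)=-\tfrac14(1+3\langle JX,Y\rangle^2)\leq-\tfrac14$. Under \eqref{eq:pinching}, define $R_0$ by
\begin{equation}\label{eq:split}
R=\tfrac{1+\lambda}{2}\,G+R_0.
\end{equation}

\begin{lemma}\label{lem:curv}
Assume \eqref{eq:pinching}. For all unit vectors $X,Y$, the operator norm of $R_0(X,Y)$ is at most $1-\lambda$. Consequently, the sectional curvature of $M$ is at most $-\tfrac{9\lambda-7}{8}$.
\end{lemma}

\begin{proof}
Put $B(X,Y):=R_0(X,JX,JY,Y)$ and $H_0(X):=B(X,X)$, so that $|H_0(X)|\leq\tfrac{1-\lambda}{2}|X|^4$. In terms of $X':=\tfrac12(X-iJX)\in T_xM\otimes\C$, we have $B(X,Y)=4R_0(X',\overline{X'},Y',\overline{Y'})$. On vectors of these types, $R_0$ is symmetric in its first and third arguments, and in its second and fourth, by the Bianchi identity. Expanding and averaging, we get
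\begin{equation}\label{eq:average}
\frac1{2\pi}\int_0^{2\pi}H_0(X+e^{i\theta}Y)\,\dd\theta=H_0(X)+H_0(Y)+4B(X,Y).
\end{equation}
For unit $X,Y$, the mean of $|X+e^{i\theta}Y|^4$ is $4+2|h(X,Y)|^2\leq6$. Hence $4|B(X,Y)|\leq(6+2)\tfrac{1-\lambda}{2}$, that is, $|B(X,Y)|\leq1-\lambda$.

A skew-Hermitian endomorphism $S$ has norm $\max_{|Z|=1}|\langle SZ,JZ\rangle|$. We use this twice. First, it gives $\|R_0(Z,JZ)\|\leq1-\lambda$ for unit $Z$. It follows that
\[
|\langle R_0(X,Y)Z,JZ\rangle|=|\langle R_0(Z,JZ)X,Y\rangle|\leq1-\lambda,
\]
and so $\|R_0(X,Y)\|\leq1-\lambda$. By \eqref{eq:split}, the sectional curvature is at most $-\tfrac{1+\lambda}{8}+(1-\lambda)=-\tfrac{9\lambda-7}{8}$.
\end{proof}

\subsection{Eigensections of the frame flow}

The following form of Liv\v{s}ic regularity is valid for every smooth volume-preserving Anosov flow.

\begin{theorem}[{\cite[\S2.2]{Lef23}}]\label{thm:livsic}
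Let $\mathcal E\to SM$ be a Hermitian vector bundle, and let $\mathbf X$ be the generator, acting on sections, of a smooth lift of $(\varphi_t)$ by fibrewise unitary maps. If $u\in L^2(SM,\mathcal E)$ satisfies $\mathbf Xu=i\sigma u$ with $\sigma\in\R$, then $u$ is smooth.
\end{theorem}

\begin{definition}
An \emph{eigensection} is a non-zero smooth map $u:F_\C M\to W$, where $(W,\rho)$ is an irreducible unitary representation of $\U(N)$, such that for some $\sigma\in\R$,
\begin{equation}\label{eq:eigen}
u(fa)=\rho(a)^{-1}u(f),\qquad u(\Phi_tf)=e^{i\sigma t}u(f),
\end{equation}
for all $f\in F_\C M$, $a\in\U(N)$ and $t\in\R$.
\end{definition}

The next lemma is standard. Its second half is a case of a theorem of Rudolph \cite{Rud85}, and we include the usual proof by joinings.

\begin{lemma}\label{lem:mixing}
If all eigensections are constant, then $(\Phi_t)$ is mixing.
\end{lemma}

\begin{proof}
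Let $\psi\in L^2(\omega)$ satisfy $\psi\circ\Phi_t=e^{i\sigma t}\psi$ for all $t$. For $(W,\rho)$ irreducible and $\xi\in W$, the map $u(f):=\int_{\U(N)}\psi(fa)\rho(a)\xi\,\dd a$ satisfies \eqref{eq:eigen}. It is an $L^2$ section of $F_\C M\times_\rho W\to SM$, hence smooth by Theorem~\ref{thm:livsic}. By hypothesis $u$ is constant, and in particular it is zero when $\rho$ is non-trivial. The Peter--Weyl theorem now shows that $\psi$ is constant. Thus $(\Phi_t)$ is weakly mixing, that is, $\omega\otimes\omega$ is ergodic for $(\Phi_t\times\Phi_t)$.

Let $\nu$ be a weak-$*$ limit point of the measures $(\mathrm{id},\Phi_t)_*\omega$ as $t\to+\infty$. It is invariant under $(\Phi_t\times\Phi_t)$, and it projects to $\mu\otimes\mu$ because $(\varphi_t)$ is mixing. Its translates under $\U(N)\times\U(N)$ are therefore invariant probability measures whose average is $\omega\otimes\omega$. By ergodicity, almost all of them equal $\omega\otimes\omega$, whence $\nu=\omega\otimes\omega$. This proves mixing for continuous functions, and then for $L^2$ functions by density.
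\end{proof}

\subsection{Transitive actions on spheres}

\begin{theorem}[Montgomery--Samelson \cite{MS43}, Borel \cite{Bor49}; see {\cite[7.13]{Bes87}}]\label{thm:spheres}
Up to conjugation in $\mathrm O(n)$, the closed connected subgroups of $\mathrm{SO}(n)$ that are transitive on $S^{n-1}$ are $\mathrm{SO}(n)$; $\U(k)$ and $\SU(k)$ for $n=2k$; $\Sp(k)$, $\Sp(k)\cdot\U(1)$ and $\Sp(k)\cdot\Sp(1)$ for $n=4k$; and $\mathrm G_2$, $\mathrm{Spin}(7)$, $\mathrm{Spin}(9)$ for $n=7,8,16$ respectively.
\end{theorem}

Below, $\U(1)\subset\U(N)$ denotes the scalar matrices.

\begin{lemma}\label{lem:group}
Let $N\geq2$ and let $K\subset\U(N)$ be a closed subgroup. Assume that some orbit of $\U(1)\cdot K$ in $S^{2N-1}$ has non-empty interior. Then either $K\supset\SU(N)$, or $N=2k\geq4$ and the identity component $\widehat K$ of $\U(1)\cdot K$ is isomorphic to $\Sp(k)\cdot\U(1)$.
\end{lemma}

\begin{proof}
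The orbit is open and compact, so it is the whole sphere. As the sphere is connected, $\widehat K$ is transitive too. Its centre contains $\U(1)$, and the only such groups in Theorem~\ref{thm:spheres} are $\U(N)$ and $\Sp(N/2)\cdot\U(1)$, which coincide for $N=2$. If $\widehat K\cong\U(N)$, then $\U(1)\cdot K=\U(N)$ for dimension reasons. In that case $K$ contains all commutators of $\U(N)$, and these generate $\SU(N)$.
\end{proof}

\section{Transport of frames and topological reductions}\label{sec:transport}

In this section and the next, $m\geq3$ and $u$ is an eigensection. We fix a frame $f_0=(v_0,e,\dots)$ over a point $x_0\in M$ with $u(f_0)\neq0$, and we set
\[
K:=\{a\in\U(N)\mid\rho(a)u(f_0)=u(f_0)\}.
\]
Our goal is to show that $K\supset\SU(N)$.

\subsection{A connection on the tangent spheres}

The velocity of a curve of frames $f(s)$, with base point $x(s)$, is described by a pair $(Y,\Omega)\in T_xM\oplus\mathfrak u(T_xM)$, where $Y=\dot x$ and $\nabla_sf=\Omega f$. For $v\in S_xM$ and $w\perp v$, define
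\begin{equation}\label{eq:Omega}
\Omega_v(w):=\int_\R R(\dot\gamma_v(t),Y_w(t))\,\dd t.
\end{equation}
This endomorphism lies in $\mathfrak u(T_xM)$ because $M$ is K\"ahler. It depends continuously on $(v,w)$.

\begin{lemma}\label{lem:connection}
One has $\Omega_v(w)v=w$, and $\dd u_f(0,\Omega_v(w))=0$ for every frame $f$ with first vector $v$.
\end{lemma}

\begin{proof}
Differentiate a family of orbits $f(s,t)=\Phi_tf(s)$ with respect to $s$. Since $\nabla_t\partial_sx=\nabla_s\partial_tx$ and $\nabla_t\nabla_sf=R(\partial_tx,\partial_sx)f$, the linearized flow along $\gamma=\gamma_v$ is
\[
\dot Y=\Omega\dot\gamma,\qquad\dot\Omega=R(\dot\gamma,Y).
\]
With $Y^\pm$ as in \eqref{eq:jump}, put
\[
\Omega^\pm(t):=\int_{\pm\infty}^tR(\dot\gamma,Y^\pm)\,\dd t'.
\]
The Jacobi equation gives $\Omega^\pm\dot\gamma=\dot Y^\pm$. Hence $\xi^\pm(t):=(Y^\pm(t),\Omega^\pm(t))$ is an orbit of the linearized flow, and it tends to $0$ as $t\to\pm\infty$. By \eqref{eq:eigen}, $|\dd u(\xi^\pm(t))|$ does not depend on $t$. As $\dd u$ is bounded, we get $\dd u(\xi^\pm(0))=0$. Finally, $\xi^-(0)-\xi^+(0)=(0,\Omega_v(w))$, and $\Omega_v(w)v=\dot Y^-(0)-\dot Y^+(0)=w$.
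\end{proof}

Let $\Sigma\cong S^{2N}$ be the unit sphere of $v_0^\perp\subset T_{x_0}M$. Each $w\in\Sigma$ determines a meridian of $S_{x_0}M$ from $v_0$ to $-v_0$, namely
\[
c_w(t):=\cos t\;v_0+\sin t\;w,\qquad t\in[0,\pi].
\]
Let $f_w(t)$ be the unitary frame of $T_{x_0}M$ that solves the linear equation
\begin{equation}\label{eq:ode}
\dot f_w=\Omega_{c_w}(\dot c_w)\,f_w,\qquad f_w(0)=f_0.
\end{equation}
It is continuous in $(t,w)$. By Lemma~\ref{lem:connection}, $c_w$ solves the same equation, so it is the first vector of $f_w$. The same lemma then gives $u(f_w(t))=u(f_0)$.

Fix $w_*\in\Sigma$ and put $f_*:=f_{w_*}(\pi)$. All the frames $f_w(\pi)$ have first vector $-v_0$, so $f_w(\pi)=f_*\Psi(w)$ with $\Psi(w)\in\U(N)$. Applying $u$ gives $u(f_0)=\rho(\Psi(w))^{-1}u(f_0)$. We have thus obtained a continuous map
\begin{equation}\label{eq:Psi}
\Psi:\Sigma\longrightarrow K,\qquad\Psi(w_*)=\mathrm{id}.
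\end{equation}

\subsection{Odd complex dimensions}

This paragraph follows the approach of \cite{BG80} and is not needed for even $m$. We use the following classical facts.
\begin{enumerate}[label=(\alph*)]
\item The group $\pi_{2N}(\U(N))$ is cyclic of order $N!$, the group $\pi_{2N}(\U(N+1))$ is trivial, and $\pi_{4k}(\Sp(k))$ has at most two elements \cite{Bot58,Bot59}.
\item For even $N$, the first column $S^{2N}\to S^{2N-1}$ of the clutching map of the bundle $\U(N+1)\to S^{2N+1}$ is not null-homotopic \cite[\S24]{Ste51}.
\end{enumerate}

\begin{proposition}\label{prop:odd}
If $m\geq3$ is odd, then $K\supset\SU(N)$.
\end{proposition}

\begin{proof}
The unitary frames at $x_0$ form the bundle $\U(N+1)\to S^{2N+1}=S_{x_0}M$. The map $(t,w)\mapsto f_w(t)$ lifts the map $(t,w)\mapsto c_w(t)$, which wraps a closed disc once around $S_{x_0}M$. Hence $\Psi$ is a clutching map of this bundle: its class is the image of a generator of $\pi_{2N+1}(S^{2N+1})$ in $\pi_{2N}(\U(N))$. By (a) and the homotopy exact sequence, this class has order $N!$.

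By (b), the first column of $\Psi$ is onto, so $K$ is transitive on $S^{2N-1}$ and Lemma~\ref{lem:group} applies. By \eqref{eq:Psi}, $\Psi$ takes values in $\widehat K$. If $\widehat K$ were isomorphic to $\Sp(k)\cdot\U(1)$ with $N=2k\geq4$, the class of $\Psi$ would have order at most $2<N!$ by (a). Therefore $K\supset\SU(N)$.
\end{proof}

\section{Pinching estimates}\label{sec:pinching}

We now assume \eqref{eq:pinching} with $\lambda>\tfrac{15}{17}$. Equivalently, the constant $\delta:=\tfrac{9\lambda-7}{8}$ is positive and
\begin{equation}\label{eq:eps}
\eps:=\frac{1-\lambda}{\delta}<1.
\end{equation}

\subsection{The round transport}

Call a field $z(t)\in\NN_{c_w(t)}$ \emph{round-parallel} if $\Pi_{c_w}\dot z=0$. Such fields define unitary maps $\tau_w(t):\NN_{v_0}\to\NN_{c_w(t)}$, which are smooth in $(t,w)$. Since $\NN_{-v_0}=\NN_{v_0}$, the map $\tau_w(\pi)$ is an automorphism of $\NN_{v_0}$.

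\begin{lemma}\label{lem:round}
Write $w=\kappa Jv_0+rn$, with $n\in\NN_{v_0}$ a unit vector, $r\geq0$ and $\kappa^2+r^2=1$. Then, for all $z\in\NN_{v_0}$,
\[
\tau_w(\pi)z=z-(1+e^{i\pi\kappa})\,h(z,n)\,n.
\]
\end{lemma}

\begin{proof}
We have $c_w(t)=(\cos t+i\kappa\sin t)v_0+r\sin t\;n$. Constant vectors orthogonal to $\C v_0\oplus\C n$ are therefore round-parallel. The field
\[
n(t):=-r\sin t\;v_0+(\cos t-i\kappa\sin t)\,n
\]
lies in $\NN_{c_w(t)}$ and satisfies $\dot n(t)=-r\,c_w(t)-i\kappa\,n(t)$. Hence $e^{i\kappa t}n(t)$ is round-parallel, and its value at $t=\pi$ is $-e^{i\pi\kappa}n$.
\end{proof}

\subsection{Comparing the two transports}

Let $S$ be the unit sphere of $\NN_{v_0}$, with its round distance. Let $e_w(t)$ be the second vector of $f_w(t)$, so that $e_w(0)=e$, and define $\phi_0:\Sigma\to S$ by $\phi_0(w):=\tau_w(\pi)e$.

\begin{lemma}\label{lem:compare}
There is a continuous map $\phi:\Sigma\to S$ such that, for all $w\in\Sigma$,
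\[
\phi(w)\in\U(1)\cdot e_w(\pi)\qquad\text{and}\qquad\operatorname{dist}(\phi(w),\phi_0(w))\leq\eps\pi.
\]
\end{lemma}

\begin{proof}
Let $v\in SM$, $w\perp v$ and $z\in\NN_v$. By \eqref{eq:G}, we have $\Pi_vG(v,Y)z=\tfrac12\langle Jv,Y\rangle\,iz$ for every $Y$. Inserting \eqref{eq:split} into \eqref{eq:Omega} gives
\[
\Pi_v\Omega_v(w)z=i\theta_v(w)z+\int_\R\Pi_vR_0(\dot\gamma_v,Y_w)z\,\dd t,
\]
where $\theta_v(w):=\tfrac{1+\lambda}{4}\int_\R\langle J\dot\gamma_v,Y_w\rangle\,\dd t$ is real and continuous in $(v,w)$. Lemmas~\ref{lem:jacobi} and~\ref{lem:curv} then yield
\begin{equation}\label{eq:key}
\big|\Pi_v\Omega_v(w)z-i\theta_v(w)z\big|\leq\eps\,|w|\,|z|.
\end{equation}
For $w\in\Sigma$, we remove the phase by setting
\[
z_w(t):=\exp\Big(-i\int_0^t\theta_{c_w}(\dot c_w)\,\dd t'\Big)\,e_w(t),\qquad\phi(w):=z_w(\pi).
\]
By \eqref{eq:ode} and \eqref{eq:key}, $|\Pi_{c_w}\dot z_w|\leq\eps$. The curve $\tau_w(t)^{-1}z_w(t)$ in $S$ starts at $e$ and has velocity $\tau_w(t)^{-1}\Pi_{c_w}\dot z_w$, so its length is at most $\eps\pi$. The isometry $\tau_w(\pi)$ maps its endpoints to $\phi_0(w)$ and $\phi(w)$.
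\end{proof}

\subsection{The degree argument}

\begin{proposition}\label{prop:even}
If $m\geq4$ is even and $\lambda>\tfrac{15}{17}$, then $K\supset\SU(N)$.
\end{proposition}

\begin{proof}
Consider the closed hemisphere
\[
D:=\{w\in\Sigma\mid\langle w,Je\rangle=0,\ \langle w,e\rangle\geq0\}.
\]
It has dimension $2N-1$, as does $S$. By Lemma~\ref{lem:round},
\[
\phi_0(w)=e-(1+e^{i\pi\kappa})\,h(e,n)\,n.
\]
We read off three properties.
\begin{itemize}
\item On $\partial D$, the map $\phi_0$ is constant equal to $e$. Indeed, $h(e,w)=0$ there, so either $h(e,n)=0$ or $\kappa=\pm1$.
\item The equation $\phi_0(w)=-e$ requires $|1+e^{i\pi\kappa}|\,|h(e,n)|=2$, that is, $\kappa=0$ and $w=n\in\U(1)\cdot e$. Its only solution in $D$ is $w=e$.
\item The differential of $\phi_0|_D$ at $e$ is invertible. Indeed, $T_eD$ consists of the vectors $\alpha Jv_0+y$ with $\alpha\in\R$, $y\in\NN_{v_0}$ and $h(y,e)=0$, and such a vector is sent to $-\pi\alpha Je-2y$.
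\end{itemize}
Hence $\phi_0|_D$ has Brouwer degree $\pm1$ over the point $-e$.

By Lemma~\ref{lem:compare} and \eqref{eq:eps}, the points $\phi_0(w)$ and $\phi(w)$ are never antipodal. The shortest arcs between them define a homotopy from $\phi_0$ to $\phi$. For $w\in\partial D$, the arc starts at $e$ and is shorter than $\pi$, so it avoids $-e$. Thus $\phi|_D$ also has degree $\pm1$ over $-e$. The degree is locally constant on $S\setminus\phi(\partial D)$, so $\phi(D)$ contains a neighbourhood of $-e$.

Use the frame $f_*$ to identify $\NN_{v_0}$ with $\C^N$. Then $e_w(\pi)$ is the first column of $\Psi(w)\in K$, so $\phi(D)$ lies in a single orbit of $\U(1)\cdot K$. This orbit has non-empty interior and $N$ is odd, so Lemma~\ref{lem:group} gives $K\supset\SU(N)$.
\end{proof}

\section{Proof of ergodicity and mixing}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mixing}, it is enough to show that every eigensection $u:F_\C M\to W$ is constant. The subspace of $\SU(N)$-fixed vectors in $W$ is non-zero. This is trivial for $m=2$, and it follows from Propositions~\ref{prop:odd} and~\ref{prop:even} in the other cases. This subspace is $\U(N)$-invariant, hence equal to $W$. Therefore $W=\C$ and $\rho=\det^k$ for some $k\in\Z$.

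The function $|u|$ descends to a continuous $(\varphi_t)$-invariant function on $SM$, so it is a positive constant. Thus $u$ trivializes the line bundle $(\Lambda^N_\C\NN)^{\otimes k}$. Since $p^*TM$ is the sum of $\NN$ and the trivial line bundle $\C v$, we obtain
\[
k\,p^*c_1(M)=0\quad\text{in }H^2(SM,\R).
\]
The fibres of $p$ are spheres of dimension at least $3$, so $p^*$ is injective on $H^2(M,\R)$ by the Gysin sequence. Moreover $c_1(M)\neq0$ in $H^2(M,\R)$, because its product with the $(m-1)$-th power of the K\"ahler class is a positive multiple of the total scalar curvature, which is negative. Hence $k=0$.

It follows that $u$ is an eigenfunction of the geodesic flow on $SM$. As that flow is mixing, $u$ is constant.
\end{proof}

\begin{remark}\label{rem:56}
The pinching was used only through the inequality $\eps<1$, where $\eps$ is a bound for $\|R_0(X,Y)\|$ on unit vectors, divided by $\delta$. Both quantities can be improved.

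Let $T$ be the symmetric $4$-linear form with $T(X,X,X,X)=H_0(X)$. By \eqref{eq:average}, $B(X,Y)$ is $\tfrac32$ times the mean of $T(X,X,e^{i\theta}Y,e^{i\theta}Y)$. By a theorem of Banach \cite{Ban38}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Hence $|B|\leq\tfrac34(1-\lambda)$ on unit vectors, and the proof of Lemma~\ref{lem:curv} gives the same bound for $\|R_0(X,Y)\|$. In addition, \eqref{eq:pinching} implies that the sectional curvature is at most $-\tfrac{3\lambda-2}{4}$, by Bishop and Goldberg \cite[Proposition 4.2]{BG63}. For $\lambda>\tfrac23$ one may therefore take $\eps=3(1-\lambda)/(3\lambda-2)$, and Theorem~\ref{thm:main}(ii) holds for all $\lambda>\tfrac56$.
\end{remark}

\end{document}
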